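\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lw}{\mathrm{L}_{\omega_1,\omega}}
\newcommand{\Lww}{\mathrm{L}_{\omega_1,\omega_1}}
\newcommand{\bS}{\boldsymbol{\Sigma}^1}
\newcommand{\bP}{\boldsymbol{\Pi}^1}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{How Much Uniformity Does an Ultraproduct Encode?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We translate every sentence of classical or continuous $\Lww$ about an ultraproduct into a statement about uniform bounds in the original structures, answering a question of Towsner. We show that the types of the bounds are optimal, and that over any class of structures in a countable language the types needed for $\Lw$ stop at $0$, stop at $1$, or run through all the countable ordinals.
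\end{abstract}

\maketitle

\section{Introduction}

Most of the work in a proof that passes through an ultraproduct concerns statements which are not first-order: a sequence converges, or a projection is approximated by finite partitions, or an element avoids a countable set. The \L o\'s Theorem does not apply to these, but Towsner \cite{T} showed that they still have exact counterparts in the original structures. For each sentence $\sigma$ of classical $\Lw$ he defined two spaces of bounds and a bounded satisfaction relation. He proved that $\M^\U\vDash\sigma$ exactly when, for each bound $A$, there is a bound $E$ with $\{i\mid \M_i\vDash^{\leq A,E}\sigma\}\in\U$.

Here $A$ and $E$ are continuous functionals, and their types rise with the number of alternations of $\bigwedge$ and $\bigvee$ in $\sigma$. Towsner asked for the corresponding semantics in continuous logic, where many applications take place. His theorem also raises a broader question.
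\begin{quote}
Which properties of an ultraproduct can be expressed by uniform bounds in the original structures, and how complicated must the bounds be?
\end{quote}
This paper answers both questions.

We use one space of bounds $\T_\alpha$ for each countable ordinal $\alpha$. A bound of type $0$ is a number. A bound of type $1$ is a number together with a nondecreasing function $\N\to\N$. In general a bound of type $\alpha$ consists of continuous nondecreasing functionals on the spaces of lower type. We also divide the formulas of $\Lww$ into classes $\Pi^*_\alpha$. Above the lowest levels, $\alpha$ counts only alternations of $\forall$ and $\exists$ in front of infinitary formulas, and alternations of $\bigwedge$ and $\bigvee$ cost nothing. We write $\|\sigma\|_\M\in[0,1]$ for the value of $\sigma$ in $\M$, with $1$ meaning true.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a $\Pi^*_\alpha$ sentence of classical or continuous $\Lww$. There are first-order sentences $\sigma^{A,n}$, for $A\in\T_\alpha$ and $n\in\N$, such that for all structures $\M_i$ and every countably incomplete ultrafilter $\U$,
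\begin{equation}\label{eq:main}
\|\sigma\|_{\M^\U}=\inf_{A\in\T_\alpha}\ \sup_{n\in\N}\ \lim_{i\to\U}\|\sigma^{A,n}\|_{\M_i}.
\end{equation}
These sentences are given by an explicit recursion. They are locally constant in $A$, and they become stronger as $A$ grows and weaker as $n$ grows.
\end{theorem}

In the classical case \eqref{eq:main} says that $\M^\U\vDash\sigma$ if and only if for every $A$ there is an $n$ with $\{i\mid\M_i\vDash\sigma^{A,n}\}\in\U$. Even there it goes beyond \cite{T}. Infinite strings of quantifiers are allowed, the second bound is always a single number, and the first bound can have much lower type. For instance, type $1$ handles every countable Boolean combination of first-order sentences, and type $2$ handles hypergraph regularity in every arity.

Our other results show that the theorem is sharp. Fix a countable language and a nonempty class $\mathcal M$ of structures. Let $K$ be the compact space of complete theories of ultraproducts of sequences from $\mathcal M$. Say that a property of these ultraproducts \emph{has type $\alpha$} if it is given by the right side of \eqref{eq:main} for some family of first-order sentences with the same continuity and monotonicity. Such a property depends only on the first-order theory, so it is a function on $K$, taking values in $\{0,1\}$ in the classical case. We write $\bP_\alpha$ for the projective classes, continued through the countable ordinals.

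\begin{theorem}\label{thm:char}
Suppose that no theory in $K$ has a one-element model, and let $1\leq\alpha<\omega_1$. For a function $f$ on $K$ the following are equivalent:
\begin{enumerate}
\item $f$ has type $\alpha$;
\item $f$ is the value of a $\Pi^*_\alpha$ sentence of $\Lww$;
\item $\{t\in K\mid f(t)\geq r\}$ is $\bP_\alpha$ for every rational $r$.
\end{enumerate}
\end{theorem}

So $\Lww$ expresses exactly the properties which have bounds of countable type, and the correspondence holds level by level. For $\Lw$, the types that are needed are determined by the model theory of $\mathcal M$. Recall that a complete theory is \emph{small} if its spaces of types over the empty set are countable (in continuous logic, separable in the type metric).

\begin{theorem}\label{thm:tri}
Exactly one of the following holds.
\begin{enumerate}
\item $K$ is countable, and every sentence has type $0$.
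\item $K$ is uncountable and all but countably many of its members are small. Every sentence of $\Lw$ has type $1$, and some sentence of $\Lw$ does not have type $0$.
\item Uncountably many members of $K$ are not small. For every $1\leq\alpha<\omega_1$ there is a $\Pi^*_\alpha$ sentence of $\Lw$ which has type $\alpha$ and no lower type.
\end{enumerate}
\end{theorem}

Finite graphs, finite fields, and even finite cyclic groups fall under the third case.

Keisler \cite{Kei} gave an earlier, non-constructive reduction of infinitary sentences to finite approximations, including some sentences with infinitely many quantifiers. Like that of \cite{T}, our translation descends from Kohlenbach's monotone functional interpretation \cite{Koh96}, and it uses saturation as in \cite{Nel,BBS}. For prenex sentences of finite complexity with only countable connectives in the prefix, the reduction to type $1$ is Kreisel's no-counterexample interpretation \cite{Kr51}. The link between continuous functionals and the projective hierarchy, and the device of testing a functional only on a countable dense set, come from work of Kreisel \cite{Kr59} and Normann \cite{Nor}. Theorem \ref{thm:char} is an analogue for ultraproducts of L\'opez-Escobar's theorem \cite{LE}, whose real-valued versions \cite{BDNT,ADI} concern separable or countable structures.

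In the metric setting, convergence in ultraproducts was analyzed in \cite{AI,DI}, and particular sentences about $\mathrm{II}_1$ factors were translated in \cite{GHT}. Kohlenbach, Neri, and Wei \cite{KNW} recently proved metatheorems which extract bounds from proofs, using saturation, of $\forall\exists$ sentences over positive bounded logic. Their results are complementary to ours: we determine which statement about the original structures corresponds to an arbitrary infinitary sentence, but we do not extract rates from proofs.

\section{Notation}

We treat two settings together. In the \emph{continuous} setting, structures and first-order formulas are as in \cite{BBHU}, with metrics and formulas taking values in $[0,1]$. In the \emph{classical} setting, structures carry the discrete metric and formulas take values in $\{0,1\}$. In both, $\forall$, $\wedge$, $\bigwedge$ denote infima, $\exists$, $\vee$, $\bigvee$ denote suprema, and $\neg\phi$ has value $1-\phi$. Finite tuples carry the maximum metric. We use a single sort; additional sorts change nothing in Section \ref{sec:bounded}.

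A \emph{monotone connective} is a continuous $u:[0,1]^k\to[0,1]$ which is nondecreasing in each argument. In the classical setting we allow only $\wedge$ and $\vee$. The formulas of $\Lww$ are built from first-order formulas using:
\begin{itemize}
\item monotone connectives,
\item $\bigwedge_{i\in\N}$ and $\bigvee_{i\in\N}$, applied to arbitrary sequences of formulas,
\item $\forall\vec x$ and $\exists\vec x$, for finite or countable tuples $\vec x$.
\end{itemize}
We define $\neg\phi$ by pushing the negation inward, replacing $u(\vec t\,)$ by $1-u(1-\vec t\,)$, and we identify $\neg\neg\phi$ with $\phi$.

All continuous connectives are then available. Indeed, let $u$ be continuous, and let $w$ be continuous and nondecreasing with $w(0)=0$ and $|u(\vec r)-u(\vec t\,)|\leq w(\max_j|r_j-t_j|)$. Then $u(\vec t\,)=v(\vec t,1-\vec t\,)$ for the monotone connective
\[v(\vec t,\vec s)=\max_{\vec r\in[0,1]^k}\max\Bigl\{0,\ u(\vec r)-w\bigl(\max_j\max\{0,r_j-t_j,1-r_j-s_j\}\bigr)\Bigr\}.\]

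A formula belongs to $\Lw$ if every quantified tuple in it is finite, and $\bigwedge$ and $\bigvee$ are applied only to formulas which share a finite tuple of variables and a modulus of uniform continuity, as in \cite{BI}. Every such formula is uniformly continuous. In the classical setting the condition on moduli is vacuous.

A structure is \emph{countably saturated} if a countable set of conditions $\theta(\vec x,\vec a)\leq r$, with $\theta$ first-order and $\vec x$ a countable tuple, is satisfied whenever each of its finite subsets is. We write $\M^\U$ for the ultraproduct of the $\M_i$. If $\U$ is countably incomplete, for instance nonprincipal on $\N$, then $\M^\U$ is countably saturated; see \cite[Theorem 6.1.1]{CK} and \cite[Section 7]{BBHU}. The \L o\'s Theorem says that $\|\theta(\vec a)\|_{\M^\U}=\lim_{i\to\U}\|\theta(\vec a_i)\|_{\M_i}$ when $\theta$ is first-order and $(\vec a_i)$ represents $\vec a$.

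It is convenient to have a level $-1$, so $\alpha$ and $\beta$ range over $\{-1\}\cup\omega_1$.

\begin{definition}\label{def:classes}
$\Pi^*_\alpha$ is the least class of formulas which:
\begin{itemize}
\item contains the first-order formulas,
\item contains $\psi$ and $\neg\psi$ whenever $\psi\in\Pi^*_\beta$ and $\beta<\alpha$,
\item is closed under monotone connectives and $\forall\vec x$,
\item is closed under $\bigwedge$ if $\alpha\neq-1$, under $\bigvee$ if $\alpha\neq0$, and under $\exists\vec x$ if $\alpha=-1$.
\end{itemize}
$\Sigma^*_\alpha$ consists of the negations of $\Pi^*_\alpha$ formulas.
\end{definition}

If $\psi\in\Pi^*_\alpha$ then $\exists\vec x\,\psi=\neg\forall\vec x\,\neg\psi$ is in $\Pi^*_{\alpha+2}$. It follows that every formula lies in some $\Pi^*_\alpha$.

\section{Motivating Examples}

\begin{example}[Convergence]
Given constants $c_k$ in a metric structure, let $\theta_{k,m}=1-d(c_k,c_{k+m})$ and $\sigma=\bigvee_k\bigwedge_m\theta_{k,m}$. This sentence has value $1$ exactly when the sequence is Cauchy. Choosing for each $k$ an $m$ at which the infimum is nearly attained, and applying the \L o\'s Theorem, we get
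\[\|\sigma\|_{\M^\U}=\inf_F\ \sup_n\ \lim_{i\to\U}\Bigl\|\bigvee_{k\leq n}\bigwedge_{m\leq F(k)}\theta_{k,m}\Bigr\|_{\M_i},\]
where $F$ ranges over nondecreasing functions $\N\to\N$. This is the familiar equivalence between convergence and uniform metastability \cite{AI}, and it is the model for bounds of type $1$.
\end{example}

\begin{example}[A nonempty limit superior]
Enumerate $\N^{<\N}$ as $s_0,s_1,\ldots$, take unary predicates $P_{s}$ for $s\in\N^{<\N}$, and let
\[\sigma=\exists x\bigwedge_m\bigvee_{k\geq m}P_{s_k}(x).\]
For a tree $R\subseteq\N^{<\N}$, let $\M_R$ have universe $\N^{<\N}$, with $P_s(x)$ true when $s\in R$ and $s$ is an initial segment of $x$. In a countably saturated ultrapower, the $s$ for which $P_s(x)$ holds form a chain in $R$, and every infinite branch of $R$ arises from some $x$. So $\sigma$ holds in the ultrapower exactly when $R$ is ill-founded.

The truth of a first-order sentence in $\M_R$ depends on only finitely many nodes. If $\sigma$ had type $1$, the set of ill-founded trees would therefore be coanalytic, which it is not \cite[27.1]{Kec}. Since $\sigma\in\Sigma^*_1\subseteq\Pi^*_2$, Theorem \ref{thm:main} shows that its least type is $2$. The obstruction is the quantifier $\exists x$, which acts as a quantifier over real numbers.
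\end{example}

\section{A Bounded Semantics}\label{sec:bounded}

\subsection{Bounds}

Along with each space $\T_\alpha$ we define a countable set $\F_\alpha\subseteq\T_\alpha$ of finitely described bounds. A functional on $\T_\alpha$ will only ever be evaluated at these.

\begin{definition}
We define $\T_\alpha$, its order and topology, and $\F_\alpha$ by recursion on $\alpha$.
\begin{itemize}
\item An element of $\T_\alpha$ is a family $A=(A_\beta)_{-1\leq\beta<\alpha}$ of continuous nondecreasing functions $A_\beta:\T_\beta\to\N$.
\item Let $D_\alpha=\{(\beta,B)\mid\beta<\alpha,\ B\in\F_\beta\}$. The \emph{coordinate} of $A$ at $c=(\beta,B)$ is $A[c]=A_\beta(B)$.
\item $A\leq A'$ if $A[c]\leq A'[c]$ for all $c\in D_\alpha$. The topology is the weakest one making every coordinate a continuous map to the discrete space $\N$.
\item A \emph{step function} on $\T_\beta$ takes some value $m$ when $B[c]\geq k_c$ for all $c$ in a given finite subset of $D_\beta$, and the value $0$ otherwise. We put $A\in\F_\alpha$ if each $A_\beta$ is a maximum of finitely many step functions and all but finitely many $A_\beta$ are $0$.
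\end{itemize}
\end{definition}

Thus $\T_{-1}=\F_{-1}$ is a single point $\ast$. For $\alpha\geq0$ we write $|A|=A_{-1}(\ast)$, which identifies $\T_0=\F_0$ with $\N$. By induction, $D_\alpha$ and $\F_\alpha$ are countable. Both $\T_\alpha$ and $\F_\alpha$ are closed under pointwise maxima of pairs, so $\T_\alpha$ is directed. For $\beta<\alpha$, the restriction $A\mapsto A{\upharpoonright}\beta$ is a continuous nondecreasing map of $\T_\alpha$ onto $\T_\beta$.

\begin{lemma}\label{lem:dense}
$\F_\alpha$ is dense in $\T_\alpha$.
\end{lemma}
\begin{proof}
Let $A\in\T_\alpha$, $\beta<\alpha$, and $B_1,\ldots,B_k\in\F_\beta$. Choose a finite $D\subseteq D_\beta$ such that, whenever $B_i\not\leq B_j$, some $c\in D$ has $B_i[c]>B_j[c]$. Put
\[G(B)=\max\{A_\beta(B_i)\mid B[c]\geq B_i[c]\text{ for all }c\in D\},\]
with $\max\emptyset=0$. This is a finite maximum of step functions, and $G(B_j)=A_\beta(B_j)$ for each $j$ because $A_\beta$ is nondecreasing. Doing this for finitely many $\beta$, and using $0$ for the others, we can match any finitely many coordinates of $A$.
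\end{proof}

Consequently $A\leq A'$ implies $A_\beta(B)\leq A'_\beta(B)$ for all $B\in\T_\beta$, and the coordinates identify $\T_\alpha$ with a subspace of $\N^{D_\alpha}$.

The saving in types comes from the fact that one bound can serve as infinitely many. For $\beta\geq0$ and $B\in\T_\beta$, let $B^{+i}$ be the result of replacing $|B|$ by $\max\{|B|,i\}$. The map $B\mapsto B^{+i}$ is continuous and nondecreasing, and it maps $\F_\beta$ into itself. For $\alpha\geq1$ and $A\in\T_\alpha$, define $A^{(i)}\in\T_\alpha$ by
\[|A^{(i)}|=A_0(i),\qquad A^{(i)}_\beta(B)=A_\beta(B^{+i})\quad(0\leq\beta<\alpha).\]
For $\alpha=-1$ put $\ast^{(i)}=\ast$.

\begin{lemma}\label{lem:split}
Let $\alpha\neq0$. Each map $A\mapsto A^{(i)}$ is continuous and nondecreasing. For any $C^0,C^1,\ldots\in\T_\alpha$ there is an $A\in\T_\alpha$ with $C^i\leq A^{(i)}$ for all $i$.
\end{lemma}
\begin{proof}
We may assume $\alpha\geq1$. Each coordinate of $A^{(i)}$ is a fixed coordinate of $A$, which gives the first claim. For the second, put $|A|=0$ and
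\[A_\beta(B)=\max_{i\leq|B|}\max\{|C^i|,\,C^i_\beta(B)\}\qquad(0\leq\beta<\alpha).\]
These functions are nondecreasing, and they are continuous because $|B|$ is locally constant. We have $A_0(i)\geq|C^i|$ and $A_\beta(B^{+i})\geq C^i_\beta(B^{+i})\geq C^i_\beta(B)$.
\end{proof}

\subsection{Satisfaction}

\begin{definition}
A \emph{bounded form of type $\alpha$} is a family of first-order formulas $\theta^{A,n}$, for $A\in\T_\alpha$ and $n\in\N$, such that:
\begin{itemize}
\item for each $n$, the map $A\mapsto\theta^{A,n}$ is locally constant,
\item if $A'\leq A$ and $n\leq n'$ then $\theta^{A,n}\leq\theta^{A',n'}$ in every structure.
\end{itemize}
\end{definition}

Fix an enumeration $B^\beta_0,B^\beta_1,\ldots$ of each $\F_\beta$, with repetitions allowed.

\begin{definition}\label{def:translation}
For $\phi\in\Pi^*_\alpha$, fix a derivation of this fact from Definition \ref{def:classes}. For $A\in\T_\alpha$ we define $\phi^{A,n}$ by recursion on the derivation.
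\begin{enumerate}
\item If $\phi$ is first-order, $\phi^{A,n}=\phi$.
\item If $\phi$ comes from $\Pi^*_\beta$ with $\beta<\alpha$, then $\phi^{A,n}=\phi^{A\upharpoonright\beta,n}$.
\item If $\psi\in\Pi^*_\beta$ with $\beta<\alpha$, then $(\neg\psi)^{A,n}=\bigvee_{j\leq n}\neg\,\psi^{B^\beta_j,\,A_\beta(B^\beta_j)}$.
\item $u(\psi_1,\ldots,\psi_k)^{A,n}=u(\psi_1^{A,n},\ldots,\psi_k^{A,n})$.
\item $(\bigwedge_i\psi_i)^{A,n}=\bigwedge_{i\leq|A|}\psi_i^{A,n}$.
\item $(\bigvee_i\psi_i)^{A,n}=\bigvee_{i\leq n}\psi_i^{A^{(i)},n}$.
\item $(\forall\vec x\,\psi)^{A,n}=\forall\vec x\,\psi^{A,n}$, and, when $\alpha=-1$, $(\exists\vec x\,\psi)^{A,n}=\exists\vec x\,\psi^{A,n}$.
\end{enumerate}
In the last clause we quantify only the finitely many variables of $\vec x$ which are free in $\psi^{A,n}$.
\end{definition}

\begin{lemma}\label{lem:form}
The formulas $\phi^{A,n}$ are a bounded form of type $\alpha$.
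\end{lemma}
\begin{proof}
By induction on the derivation. In (3), the formula is determined by $n+1$ coordinates of $A$. Increasing these increases the values of the formulas being negated, while increasing $n$ adds disjuncts. In (5), $|A|$ is locally constant, and increasing it adds conjuncts. Clause (6) uses the first part of Lemma \ref{lem:split}. The others are immediate.
\end{proof}

\begin{theorem}\label{thm:sat}
If $\M$ is countably saturated and $\phi\in\Pi^*_\alpha$ then, for every $\vec a$,
\[\|\phi(\vec a)\|_\M=\inf_{A\in\T_\alpha}\sup_{n}\|\phi^{A,n}(\vec a)\|_\M.\]
\end{theorem}
\begin{proof}
By induction on the derivation. We suppress $\M$ and $\vec a$, and write $w_\psi(A)=\sup_n\|\psi^{A,n}\|$. This is the limit of a nondecreasing sequence, and it is nonincreasing in $A$. The goal is $\|\phi\|=\inf_Aw_\phi(A)$. Clause (1) is trivial, and (2) holds because restriction is onto.

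Suppose $\phi$ is $\neg\psi$ with $\psi\in\Pi^*_\beta$. Write $v(B,m)=\|\psi^{B,m}\|$, so that $\|\psi\|=\inf_B\sup_mv(B,m)$ by the inductive hypothesis. If $F:\T_\beta\to\N$ is continuous then $B\mapsto v(B,F(B))$ is locally constant. By Lemma \ref{lem:dense}, its infimum over $\F_\beta$ equals its infimum over $\T_\beta$. Therefore
\[w_\phi(A)=1-\inf_{B\in\T_\beta}v(B,A_\beta(B))\geq1-\|\psi\|.\]
Conversely, for $r<\|\psi\|$ let $F(B)$ be the least $m$ with $v(B,m)>r$. Each $v(\cdot,m)$ is locally constant and nonincreasing, so $F$ is continuous and nondecreasing. Any $A$ with $A_\beta=F$ has $w_\phi(A)\leq1-r$.

Suppose $\phi$ is $u(\psi_1,\ldots,\psi_k)$. By continuity of $u$, we have $w_\phi(A)=u(w_{\psi_1}(A),\ldots,w_{\psi_k}(A))$. All these quantities are nonincreasing along the directed set $\T_\alpha$, so they converge to their infima. Using continuity again, $\inf_Aw_\phi(A)=u(\|\psi_1\|,\ldots,\|\psi_k\|)$.

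Suppose $\phi$ is $\bigwedge_i\psi_i$. Then $w_\phi(A)=\min_{i\leq|A|}w_{\psi_i}(A)\geq\|\phi\|$. On the other hand $w_\phi(A^{+i})\leq w_{\psi_i}(A)$ for every $A$ and $i$, so $\inf_Aw_\phi(A)\leq\|\psi_i\|$ for every $i$.

Suppose $\phi$ is $\bigvee_i\psi_i$. Then $w_\phi(A)=\sup_iw_{\psi_i}(A^{(i)})\geq\|\phi\|$. For $r>\|\phi\|$, choose $C^i$ with $w_{\psi_i}(C^i)<r$ for each $i$. The bound $A$ given by Lemma \ref{lem:split} has $w_\phi(A)\leq r$.

Suppose $\phi$ is $\forall\vec x\,\psi$. For each $A$ we claim that
\[\sup_n\inf_{\vec b}\|\psi^{A,n}(\vec b)\|=\inf_{\vec b}\sup_n\|\psi^{A,n}(\vec b)\|.\]
Clearly the left side is at most the right. If $r$ exceeds the left side, then by monotonicity in $n$ any finitely many of the conditions $\psi^{A,n}(\vec x)\leq r$ can be satisfied together. By saturation they can all be satisfied, so the right side is at most $r$. Now take the infimum over $A$, exchange the two infima, and apply the inductive hypothesis at each $\vec b$.

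Finally, if $\alpha=-1$ and $\phi$ is $\exists\vec x\,\psi$, there is only one $A$, and we exchange two suprema.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:sat} to $\M^\U$ and the \L o\'s Theorem to each $\sigma^{A,n}$. The remaining assertions are Lemma \ref{lem:form}.
\end{proof}

The same proof applies to formulas with parameters.

\begin{cor}
Let $\sigma$ be a $\Pi^*_\alpha$ sentence and $\mathcal M$ a nonempty class of structures. As $\M^\U$ ranges over the nonprincipal ultraproducts of sequences from $\mathcal M$,
\[\inf\|\sigma\|_{\M^\U}=\inf_{A\in\T_\alpha}\ \sup_n\ \inf_{\M\in\mathcal M}\|\sigma^{A,n}\|_\M.\]
\end{cor}
\begin{proof}
The inequality $\geq$ follows from \eqref{eq:main}. If $r$ exceeds the right side, there are $A$ and $\M_i\in\mathcal M$ with $\|\sigma^{A,i}\|_{\M_i}<r$ for all $i$. Then $\|\sigma^{A,n}\|_{\M_i}<r$ whenever $i\geq n$, so \eqref{eq:main} gives $\|\sigma\|_{\M^\U}\leq r$.
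\end{proof}

\section{Which Types are Needed}

In this section the language is countable. Let $S_k$ be the compact metrizable space of complete types in $k$ variables, so that $S_0$ is the space of complete theories. Let $S_k(t)$ consist of the types whose theory is $t$. The set $K\subseteq S_0$ of the introduction is the closure of the set of theories of members of $\mathcal M$.

By Theorem \ref{thm:sat}, the value of a formula $\phi$ at a tuple in a countably saturated structure depends only on the type $p$ of the tuple. We denote it by $\phi(p)$. A function $f$ on $K$ has type $\alpha$ exactly when $f(t)=\inf_A\sup_n\theta^{A,n}(t)$ for all $t\in K$, for some bounded form of type $\alpha$ consisting of sentences.

\subsection{The Complexity of Bounds}

For $1\leq\alpha<\omega_1$, let $\bS_\alpha$ be the least class of subsets of Polish spaces which:
\begin{itemize}
\item contains the open sets, the closed sets, and $\bS_\beta\cup\bP_\beta$ for $1\leq\beta<\alpha$,
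\item is closed under countable unions, countable intersections, and projection from $Y\times2^\N$ to $Y$.
\end{itemize}
Here $\bP_\alpha$ is the class of complements of $\bS_\alpha$ sets. For finite $\alpha$ these are the usual projective classes. By induction they are closed under Borel preimages. Since every nonempty Polish space is a Borel image of $2^\N$, it follows that $\bS_\alpha$ is closed under projection along any Polish space.

\begin{lemma}\label{lem:Tcomplex}
For $\alpha\geq1$, $\T_\alpha$ is a $\bS_\alpha$ subset of $\N^{D_\alpha}$.
\end{lemma}
\begin{proof}
By induction on $\alpha$. Let $R_\beta\subseteq\N^{\F_\beta}$ consist of the restrictions to $\F_\beta$ of continuous nondecreasing functions on $\T_\beta$, so that $\T_\alpha=\prod_{\beta<\alpha}R_\beta$. For $\beta\leq0$ the set $R_\beta$ is closed. It suffices to show that $R_\beta$ is $\bP_\beta$ for $1\leq\beta<\alpha$.

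We claim that $G\in R_\beta$ if and only if $G$ is nondecreasing and every $B\in\T_\beta$ has a basic neighborhood $V$ such that $G$ is constant on $V\cap\F_\beta$. These conditions are clearly necessary. If they hold, $G$ extends continuously to $\T_\beta$ by density. Given $B\leq B'$, take sequences $C_i\to B$ and $C'_i\to B'$ in $\F_\beta$. Then $\max\{C_i,C'_i\}\to B'$ and $G(C_i)\leq G(\max\{C_i,C'_i\})$, so the extension is nondecreasing.

The existence of $V$ is a Borel condition on $(G,B)$, and $\T_\beta$ is $\bS_\beta$. So $R_\beta$ is $\bP_\beta$.
\end{proof}

We state the next lemma for arbitrary spaces of bounds, so that our lower bounds do not depend on the choice of $\T_\alpha$.

\begin{lemma}\label{lem:upper}
Let $X$ be a subset of a Polish space and $Y$ any topological space. Let $\theta^{A,E}$ be first-order sentences, locally constant in $(A,E)\in X\times Y$, and let $f=\inf_{A\in X}\sup_{E\in Y}\theta^{A,E}$ on $K$. If $X$ is $\bS_\beta$ then each set $\{f\geq r\}$ is $\bP_\beta$. If $X$ is countable then each such set is $G_\delta$.
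\end{lemma}
\begin{proof}
The set of $(A,t)\in X\times K$ such that $\theta^{A,E}(t)>s$ for some $E$ is relatively open, so it is the trace of an open set $O_s$. We have $f(t)\geq r$ exactly when $(A,t)\in O_s$ for all rational $s<r$ and all $A\in X$.
\end{proof}

\subsection{Quantifying over Real Numbers}

Call a formula \emph{Borel} if it is built from first-order formulas using only monotone connectives, $\bigwedge$, and $\bigvee$. Borel formulas lie in $\Pi^*_1\cap\Sigma^*_1$.

An open subset of $S_k$ is a countable union of sets $\{\theta>0\}$ with $\theta$ first-order. The indicator of $\{\theta>0\}$ is $\bigvee_m\min\{1,m\theta\}$, or classically $\theta$ itself. So the indicator $\one_O$ of an open $O\subseteq S_0$ is a countable disjunction of first-order sentences, and the indicator of a Borel subset of $S_0$ is a Borel sentence of $\Lw$. Any function $f$ with values in $[0,1]$ is recovered from indicators by
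\begin{equation}\label{eq:levels}
f=\bigwedge_{r\in\mathbb Q\cap[0,1]}\bigl(r\vee\one_{\{f\geq r\}}\bigr).
\end{equation}
In the classical setting we read \eqref{eq:levels} as $f=\one_{\{f\geq1\}}$.

\begin{definition}
A \emph{coding} over a closed set $C\subseteq S_0$ consists of Borel formulas $g(\vec y),b_0(\vec y),b_1(\vec y),\ldots$ such that, in every countably saturated structure whose theory is in $C$:
\begin{itemize}
\item if $g(\vec a)>0$ then the sequence $b(\vec a)=(b_j(\vec a))_{j\in\N}$ lies in $2^\N$,
\item every $z\in2^\N$ is $b(\vec a)$ for some $\vec a$ with $g(\vec a)=1$.
\end{itemize}
The coding is \emph{finitary} if $\vec y$ is finite and these are formulas of $\Lw$ with a common modulus.
\end{definition}

\begin{lemma}\label{lem:define}
Suppose there is a coding over $C$, and let $\alpha\geq1$. The indicator of any $\bP_\alpha$ subset of $C$ agrees on $C$ with a $\Pi^*_\alpha$ sentence. If the coding is finitary, the sentence can be taken in $\Lw$.
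\end{lemma}
\begin{proof}
For each $\bS_\alpha$ set $X\subseteq C\times(2^\N)^k$ we find a $\Sigma^*_\alpha$ formula $\phi_X$ such that
\[\|\phi_X(\vec a_1,\ldots,\vec a_k)\|_\M=\one_X\bigl(t,b(\vec a_1),\ldots,b(\vec a_k)\bigr)\]
whenever $\M$ is a countably saturated model of $t\in C$ and each $g(\vec a_i)>0$. The lemma follows by taking $k=0$ and negating.

We use induction on $\alpha$ and on the generation of $X$. An open $X$ is a countable union of basic sets. We take the corresponding disjunction of finite conjunctions of sentences $\one_O$ and formulas $b_j(\vec y_i)$, $\neg b_j(\vec y_i)$. Closed sets and $\bP_\beta$ sets with $\beta<\alpha$ are handled by negation, unions by $\bigvee$, and intersections by $\bigwedge$. If $X$ is the projection of $X'$, we take
\[\phi_X=\exists\vec y_{k+1}\bigl(g(\vec y_{k+1})\wedge\phi_{X'}\bigr).\]
At a point outside $X$, one of the two conjuncts is $0$ for each choice of $\vec y_{k+1}$. At a point of $X$, both are $1$ for some choice.

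These formulas are built from sentences and copies of $g$ and the $b_j$ by negations, infima, and suprema. Those operations preserve a modulus of uniform continuity, so a finitary coding yields formulas of $\Lw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:main} gives (2)$\Rightarrow$(1), and Lemmas \ref{lem:Tcomplex} and \ref{lem:upper} give (1)$\Rightarrow$(3). For (3)$\Rightarrow$(2), let $\vec y=(y_0,y_1,\ldots)$, let $g=1$, and let $b_j$ be the indicator of $d(y_{2j},y_{2j+1})>0$. This is a coding over $K$, since every model has at least two elements. Now apply Lemma \ref{lem:define} and \eqref{eq:levels}.
\end{proof}

We also need the usual diagonal argument, in the following form.

\begin{lemma}\label{lem:diag}
Let $C\subseteq S_0$ be a Cantor set over which there is a coding, and let $\alpha\geq1$. There is a $\bP_\alpha$ set $X\subseteq C$ such that $C\setminus X$ is not $\bP_\alpha$.
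\end{lemma}
\begin{proof}
Fix a homeomorphism $h:C\to2^\N$ and a basis $V_0,V_1,\ldots$ of $\N^{D_\alpha}\times C$. Put $O_t=\bigcup\{V_j\mid h(t)(j)=1\}$, so that every open set is some $O_t$. Let
\[X=\{t\in C\mid (A,t)\in O_t\text{ for all }A\in\T_\alpha\}.\]
The relation $(A,t)\in O_t$ is open, so $X$ is $\bP_\alpha$ by Lemma \ref{lem:Tcomplex}.

Suppose $C\setminus X$ is $\bP_\alpha$. By Lemma \ref{lem:define} and Theorem \ref{thm:sat}, its indicator on $C$ is $\inf_A\sup_n\theta^{A,n}$ for a bounded form of type $\alpha$. The set of $(A,t)\in\T_\alpha\times C$ with $\sup_n\theta^{A,n}(t)>1/2$ is the trace of some $O_{t_0}$. So $t\notin X$ exactly when $(A,t)\in O_{t_0}$ for all $A\in\T_\alpha$. Taking $t=t_0$ gives a contradiction.
\end{proof}

\subsection{Small Theories}

For $p,q\in S_k$, let $\partial(p,q)$ be the infimum of the distances between realizations of $p$ and $q$ in a common structure, or $\infty$ if their theories differ. This is a metric on each $S_k(t)$ \cite[Section 8]{BBHU}. By compactness, $\{(p,q)\mid\partial(p,q)\leq\epsilon\}$ is the image of the closed set $\{d(\vec x,\vec y)\leq\epsilon\}\subseteq S_{2k}$, so it is closed. The theory $t$ is \emph{small} if every $(S_k(t),\partial)$ is separable. Topological terms refer to the compact topology unless $\partial$ is mentioned.

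We use the Arsenin--Kunugui theorem \cite[18.18]{Kec}: if $Y$ and $Y'$ are Polish and $H\subseteq Y\times Y'$ is a Borel set all of whose sections $H_p$ are countable unions of compact sets, then the projection of $H$ to $Y$ is Borel.

\begin{lemma}\label{lem:small}
If all but countably many members of $K$ are small, then every sentence of $\Lw$ is a Borel function on $K$.
\end{lemma}
\begin{proof}
The set $K'$ of small theories in $K$ is cocountable in $K$, hence Borel. Let $Y_k\subseteq S_k$ be the Borel set of types whose theory is in $K'$. We show by induction that each formula of $\Lw$ in $k$ variables is Borel on $Y_k$. This suffices, since $K\setminus K'$ is countable.

Only quantifiers need attention, and by duality it is enough to consider $\exists y\,\psi(\vec x,y)$. By saturation, $\{p\in Y_k\mid(\exists y\,\psi)(p)>r\}$ is the projection of the Borel set
\[H=\{(p,q)\in Y_k\times Y_{k+1}\mid q\text{ extends }p\text{ and }\psi(q)>r\}.\]
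Fix $p\in Y_k$. The set $Q$ of its extensions in $S_{k+1}$ is compact and $\partial$-separable. Since $\psi$ has a modulus of uniform continuity, it is $\partial$-continuous on $Q$. So $H_p$ is $\partial$-open in $Q$, and is therefore a countable union of closed $\partial$-balls of $Q$. These balls are compact, so the Arsenin--Kunugui theorem applies.
\end{proof}

For the opposite case we use a standard construction twice.

\begin{lemma}\label{lem:cantor}
Let $R$ be an open, symmetric, irreflexive relation on a Polish space. If there is an uncountable set of pairwise $R$-related points, then there is a Cantor set of pairwise $R$-related points.
\end{lemma}
\begin{proof}
Remove from the given set the countably many points which have a neighborhood meeting it in a countable set. What remains is a nonempty set $Z$ without isolated points. Every open set meeting $Z$ contains the closures of two arbitrarily small open sets $V_0,V_1$ which meet $Z$ and satisfy $\overline{V_0}\times\overline{V_1}\subseteq R$. Iterating gives a Cantor scheme, whose limit set is as required.
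\end{proof}

\begin{lemma}\label{lem:nonsmall}
If uncountably many members of $K$ are not small, then there is a finitary coding over some Cantor set $C\subseteq K$.
\end{lemma}
\begin{proof}
A nonseparable metric space contains, for some rational $\epsilon\in(0,1)$, uncountably many points at pairwise distances greater than $\epsilon$. Fix $k$ and $\epsilon$ so that this happens in $S_k(t)$ for uncountably many $t\in K$.

Let $\mathcal E$ be the set of continuous maps $e:2^\N\to S_k$ such that all values of $e$ have the same theory $\tau(e)\in K$, and $\partial(e(z),e(z'))>\epsilon$ whenever $z\neq z'$. In the Polish space of continuous maps $2^\N\to S_k$, the first condition is closed. The second is $G_\delta$: for each $l$, the pairs $(z,z')$ which differ below $l$ form a compact set, so requiring it of these pairs is an open condition. Hence $\mathcal E$ is Polish, and $\tau$ is continuous.

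By Lemma \ref{lem:cantor}, applied in each of our spaces $S_k(t)$ to the relation $\partial>\epsilon$, the range of $\tau$ is uncountable. Applying the lemma in $\mathcal E$ to the relation $\tau(e)\neq\tau(e')$, we get a Cantor set $P\subseteq\mathcal E$ on which $\tau$ is injective. Let $C=\tau(P)$, and define compact sets
\[W=\{e(z)\mid e\in P,\ z\in2^\N\},\qquad W_j=\{e(z)\mid e\in P,\ z(j)=1\}.\]
Consider a countably saturated model of $\tau(e)$, where $e\in P$. The types in $W$ which it realizes are exactly the $e(z)$, and realizations for different $z$ are more than $\epsilon$ apart. In the classical setting we are done: let $g$ and $b_j$ be countable conjunctions defining $W$ and $W_j$.

In the continuous setting we must also arrange a common modulus. For a closed $V\subseteq S_k$, choose first-order formulas $\theta_1\leq\theta_2\leq\cdots$ whose common zero set is $V$, and put
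\[\delta_V(\vec y)=\bigvee_{m\geq1}\ \inf_{\vec w}\ \min\{1,\ d(\vec y,\vec w)+m\,\theta_m(\vec w)\}.\]
Each disjunct is first-order and $1$-Lipschitz. In a countably saturated structure, $\delta_V(\vec a)$ is the distance from $\vec a$ to the realizations of types in $V$, taken to be $1$ if there are none. Indeed, it is clearly at most that distance. If $\delta_V(\vec a)<s\leq1$, then the conditions $d(\vec a,\vec w)\leq s$ and $\theta_m(\vec w)\leq1/m$, for $m\geq1$, are finitely satisfiable. Any $\vec w$ satisfying all of them has its type in $V$.

Now let
\[g=\max\{0,\,1-3\delta_W/\epsilon\},\qquad b_j=\min\bigl\{1,\,\max\{0,\,2-3\delta_{W_j}/\epsilon\}\bigr\}.\]
These are $(3/\epsilon)$-Lipschitz Borel formulas of $\Lw$. If $g(\vec a)>0$, then $\vec a$ is within $\epsilon/3$ of a realization of some $e(z)$. It is then more than $2\epsilon/3$ from every realization of $e(z')$ with $z'\neq z$, so $b(\vec a)=z$. If $\vec a$ realizes $e(z)$ then also $g(\vec a)=1$. So we have a finitary coding.
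\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
The three conditions on $K$ are exclusive and exhaustive.

If $K$ is countable, any function $f$ on $K$ is given by the $\Pi^*_0$ sentence $\bigwedge_{t\in K}(f(t)\vee\one_{S_0\setminus\{t\}})$, so it has type $0$.

In the second case, every sentence of $\Lw$ agrees on $K$ with a Borel sentence, by Lemma \ref{lem:small} and \eqref{eq:levels}. So it has type $1$. Since $K$ is uncountable and compact, it contains a Cantor set. By the Baire category theorem, a countable dense subset of this Cantor set is not $G_\delta$. Its indicator is a sentence of $\Lw$, and does not have type $0$ by Lemma \ref{lem:upper}.

In the third case, take $C$ from Lemma \ref{lem:nonsmall} and $X$ from Lemma \ref{lem:diag}. By Lemma \ref{lem:define}, some $\Pi^*_\alpha$ sentence $\sigma$ of $\Lw$ agrees with $\one_X$ on $C$. It has type $\alpha$ by Theorem \ref{thm:main}. If it had type $\beta<\alpha$, then $X$ would be $G_\delta$ or $\bP_\beta$ by Lemmas \ref{lem:Tcomplex} and \ref{lem:upper}. Then $C\setminus X$ would be $\bP_\alpha$, a contradiction.
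\end{proof}

The last argument shows more. The sentence $\sigma$ has no representation as in Lemma \ref{lem:upper} in which the first bound ranges over a $\bS_\beta$ set with $\beta<\alpha$, whatever space the second bound ranges over. In particular, Kleene--Kreisel functionals of finite type $\beta<\alpha$ do not suffice, since their associates form a $\bS_\beta$ set (see \cite{Nor}). Some definability condition on the bounds is unavoidable here, because every subset of $K$ is an intersection of open sets.

\section{Applications}

\subsection{Interpreting the Definition}

The $\Pi^{\N}_n$ sentences of \cite{T} consist of $n$ alternating countable connectives in front of first-order sentences. For $n=2$ they are $\Pi^*_0$, and Theorem \ref{thm:main} is the usual transfer of uniform bounds. For every $n$ they are Borel, and so have type $1$. This includes the $\Pi^{\N}_5$ statement that two iterated limits agree, discussed in \cite[Section 5]{T}.

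Since $\Pi^*_1$ is closed under countable strings of universal quantifiers, type $1$ also covers any assertion that all sequences in the ultraproduct have a given Borel property.

\subsection{Hypergraph Regularity}

The regularity statement for $d$-ary hypergraphs is assigned complexity $\Pi^\N_{2d-1}$ in \cite[Section 5]{T}, so the bounds used there rise in type with $d$. The statement is obtained by iterating the pattern
\[\bigwedge_{\epsilon}\bigvee_k\exists U_1\cdots U_k\Bigl(\bigwedge_m\theta_{\epsilon,k,m}(\vec U)\ \wedge\ \phi_k(\vec U)\Bigr).\]
Here the $U_i$ range over a sort of internal sets. The first-order formula $\theta_{\epsilon,k,m}$ says that no partition with $m$ parts improves on $\vec U$ by $\epsilon$, and $\phi_k$ is the corresponding statement one arity lower, about the sets $\vec U$. Every quantifier in front of an infinitary formula is existential. So the sentence is in $\Sigma^*_1\subseteq\Pi^*_2$, and type $2$ suffices for every $d$.

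\subsection{Classes of Finite Structures}

Finite sets in the empty language have only countably many limit theories, so they fall under the first case of Theorem \ref{thm:tri}. Finite sets with an equivalence relation have continuum many limit theories, since the sizes of the finite classes can be prescribed. All of these theories are $\omega$-stable, hence small, so this class falls under the second case.

\begin{cor}
Let $\mathcal M$ be the class of finite cyclic groups, of finite fields, or of finite graphs. Every countable ordinal $\alpha\geq1$ is the least type over $\mathcal M$ of some sentence of $\Lw$.
\end{cor}
\begin{proof}
For each infinite set $Q$ of odd primes we find a theory in $K$ which determines $Q$ and is not small.

By Dirichlet's theorem, choose primes $p_i$ such that, for odd primes $\ell\leq i$, we have $p_i\equiv1\pmod\ell$ if $\ell\in Q$ and $p_i\equiv2\pmod\ell$ otherwise. Take an ultraproduct of the fields of order $p_i$, or of their cyclic multiplicative groups. For an odd prime $\ell$, some element fails to be an $\ell$-th power exactly when $\ell\in Q$. By the Chinese remainder theorem, the formulas ``$x$ is an $\ell$-th power'', for $\ell\in Q$, are independent. So there are continuum many $1$-types.

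For graphs, let $\M_i$ have one component for each $Z\subseteq Q\cap[0,i]$. This component consists of a cycle of each length in $Z$, all glued at one vertex. The ultraproduct has an $\ell$-cycle exactly when $\ell\in Q$, and the formulas ``$x$ lies on an $\ell$-cycle'', for $\ell\in Q$, are independent.
\end{proof}

\subsection{Other Ultrafilters and Larger Logics}

The hypothesis on $\U$ in Theorem \ref{thm:main} is necessary. If $\U$ is countably complete, the ultrapower of $(\N,<)$ is $(\N,<)$ itself, where $\exists x\bigwedge_k(x>k)$ is false. But the right side of \eqref{eq:main} depends only on the first-order theory, and the sentence is true in the countably saturated models of that theory.

Nor can conjunctions of size $\aleph_1$ be allowed, with bounds of any kind. Let $\U$ be nonprincipal on $\N$. Let $\M_i$ consist of the subsets of $\omega_1$ with at most $i$ elements, with $P_\xi(x)$ meaning $\xi\in x$. The set $\{P_\xi(x)\mid\xi<\omega_1\}$ is finitely satisfiable in $\M^\U$. It is not realized there, since a sequence of finite sets has countable union. Let $\mathfrak N$ be an elementary extension of $\M^\U$ which realizes it. Then the sequence $(\M_i)$ and the constant sequence $\mathfrak N$ give the same limit to every first-order sentence, but their ultraproducts disagree about $\exists x\bigwedge_{\xi<\omega_1}P_\xi(x)$.

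Finally, we have minimized the types occurring in statements, which is different from minimizing the complexity of the functionals that witness them. For the no-counterexample interpretation, the price of low types is that modus ponens requires bar recursion \cite{Koh99}.

\begin{question}
Given proofs of $\phi$ and of $\phi\to\psi$, where $\phi$ and $\psi$ are $\Pi^*_\alpha$ sentences, what recursion principles are needed to turn functionals witnessing their bounded forms into one witnessing the bounded form of $\psi$?
\end{question}

\end{document}
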